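\documentclass[a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm,framed}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}

\title{DEDA: A Deterministic Truthful Double Auction\\ for Multi-Unit and Combinatorial Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McAfee's double auction is deterministic, prior-free and truthful, and loses at most a fraction $1/k$ of the gain-from-trade when the optimal trade has $k$ units. It needs single-parametric traders. Its known asymptotically-optimal extensions to multi-parametric buyers and sellers rely on random sampling or on distributional assumptions, and they exclude complementarities. We present a \emph{deterministic} mechanism for markets with any fixed number of goods, in which the buyers have \emph{arbitrary} valuations over bundles of bounded size, and each seller offers several units of one good, with decreasing marginal returns. It is prior-free, dominant-strategy truthful, individually-rational, materially-balanced and has no deficit. On every input it attains a fraction $1-O(1/k)$ of the optimal gain-from-trade, where $k$ is the smallest volume of a good traded in the optimum. This order is best possible. If complementarities are allowed on both sides, then no positive fraction can be guaranteed, however large the market.
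\end{abstract}

\section{Introduction}
A \emph{double auction} collects reports from buyers and sellers and determines the trades and the payments. Its quality is measured by the \emph{gain-from-trade} (GFT): the buyers' value for what they get, minus the sellers' cost for what they give. By \citet{MS83}, the maximum GFT is out of reach for a mechanism that is truthful, individually-rational (IR) and budget-balanced (BB). \citet{McAfee92} showed that this conflict fades in large markets of single-unit traders. If the optimal trade has $k$ units, then giving up the least valuable deal suffices. His mechanism has \emph{competitive ratio} $1-1/k$, uses no prior, and tosses no coins.

Real traders deal in several units and several goods, and their private information is not a single number. For one good and traders with \emph{decreasing marginal returns} (DMR), \citet{MUDA} designed MUDA. It splits the market at random and lets each half set the price for the other. Its expected ratio is $1-O(M\sqrt{\ln k/k})$, where $M$ bounds the number of units per trader. They asked whether DMR can be dropped and whether several goods can be handled. Their later mechanism MIDA \citep{MIDA} handles several goods when the buyers have gross-substitute valuations and each seller has DMR and sells one good. It is randomized too, and its guarantee requires that the volumes of the goods, or the gains of the deals, be comparable.

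This leaves a basic question. Does McAfee's theorem itself hold for multi-parametric traders, with its determinism, its worst-case guarantee and its rate? If so, for which valuations? We first show that some assumption is needed.

\begin{theorem}\label{thm:negative}
Suppose there is one good, $M=2$, and neither buyers nor sellers are required to have DMR. For every odd $k$, every truthful, IR and BB mechanism, even a randomized one, has competitive ratio $0$ on the markets whose optimal trade has $k$ units.
\end{theorem}

Our main result is that DMR on \emph{one} side is enough. We keep MIDA's assumption on the sellers and allow the buyers any valuations over bundles with at most $M$ units of each of $G$ goods. We call the mechanism DEDA (DEterministic Double Auction).

\begin{theorem}\label{thm:strategic}
DEDA is deterministic, prior-free, dominant-strategy truthful, IR, materially-balanced and BB (no deficit).
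\end{theorem}

\begin{theorem}\label{thm:competitive}
Let $k$ be the smallest positive number of units of a good in the optimal trade. On every input, the GFT of DEDA is at least a fraction $1-C/k$ of the maximum, where $C=(2GM)^{O(G)}$ depends only on $G$ and $M$.
\end{theorem}

The mechanism knows $G$ and $M$, but not $k$. Nothing is assumed about the number of traders, the range of the values, or the ratios between the volumes of different goods. To our knowledge, no deterministic worst-case guarantee tending to $1$ was known even for one good with two-unit DMR traders on both sides. The order $1/k$ cannot be improved, even with randomization (Section~\ref{sec:limits}).

With one good, the two sides can be swapped by negating values and payments. Hence asymptotic optimality is attainable if either side has DMR, and unattainable if neither is required to. This settles the question of \citet{MUDA} about general valuations, with BB in the sense of no deficit.

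The difficulty is material balance. A trader cannot manipulate a price computed from the reports of the others, but such prices miss market-clearing by a few units. Some sellers, whom we call \emph{absorbers}, must close the gap. An absorber must not affect the size of the gap, so nearly all of his report has to be ignored. Being kept in reserve is costly, so it must happen to very few of the sellers who carry most of the GFT. With coins, one could draw the absorbers at random. We select them by a hat-guessing rule instead.

Such a rule is sensitive to every report, and yet each seller's price has to anticipate its outcome without using his own report. We therefore run about $n^2$ separate elections, for a large constant $n$, arranged so that one report disturbs only $O(n)$ of them. The forecasts then err by $O(n)$ units, and the $\Omega(n^2)$ absorbers can cover the error.

\begin{framed}
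\noindent\textbf{DEDA} (general scheme):
\begin{enumerate}
\item For each good, elect potential absorbers among the sellers.
\item Run a VCG auction among the buyers, against supply curves in which the potential absorbers are hidden.
\item Offer each seller prices that do not depend on his report, aiming slightly below the quantity bought.
\item Obtain the missing units from the absorbers, one from each.
\end{enumerate}
\end{framed}

DEDA is weaker than its predecessors in three respects. Unlike Lottery-MUDA and MIDA, it may leave a surplus to the market-maker, and this surplus counts in the GFT. It needs to know $M$. Finally, $C$ is very large, so our result is about what is possible and is not a practical design.

\subsection{Related Work}
Deterministic trade reduction was generalized to many single-parametric settings by \citet{GGP07}. The closest deterministic result is the Price by Removal Mechanism of \citet{FG16}. It has ratio $1-5M/k$ for one good when only one side is multi-parametric; the buyers there have one private value and public capacities. For two multi-parametric sides they give a randomized mechanism, with loss $O((M/k)^{1/3})$. We borrow two of their ideas: combining VCG on one side with thresholds computed without the trader on the other, and restoring balance through a small low-priority set, which they draw at random.

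The double clock auction of \citet{LM21} is truthful for multi-unit traders of one good. Its asymptotic efficiency rests on weak-dependence and identifiability conditions on the distribution of types. \citet{BD14} obtain constant fractions of the social welfare in multi-parametric exchanges. Recent Bayesian work shows that half of the optimal GFT is attainable in bilateral trade \citep{LQRW26} and in additive multi-dimensional markets \citep{BCWWX26}. These results use a known prior and Bayesian incentive compatibility.

Hat puzzles were introduced into auction design by \citet{AFGHIS11}, who derandomized digital-good auctions, where no balance constraint arises. As in their work, our mechanism uses the names of the traders. Our election rule is a variant of the modular matchings of \citet{DKS94}. The proof of Lemma~\ref{lem:sens} follows the use of the Steinitz lemma for integer-programming proximity by \citet{EW20}.

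\section{Model}
\paragraph{Agents and valuations.}
There are $G$ goods and finitely many traders, all with quasi-linear utilities. Buyer $i$ has a valuation $v_i:\{0,\dots,M\}^G\to\mathbb R\cup\{-\infty\}$ with $v_i(0)=0$. Seller $j$ sells one publicly known good and has marginal costs $c_{j,1}\le\dots\le c_{j,M}$ in $\mathbb R\cup\{\infty\}$. The monotonicity of the costs is the DMR assumption, and an infinite cost stands for a unit that he does not own. Padding with infinite entries, we assume that $M$ is a power of $4$.

\paragraph{Mechanisms.}
A mechanism is \emph{materially-balanced} if it buys and sells equal quantities of each good; we require this throughout. It is \emph{BB} if it collects at least as much money as it pays. It is \emph{truthful} if reporting the truth always maximizes a trader's utility, and \emph{IR} if that utility is never negative.

\paragraph{Order of units.}
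The sellers of each good have fixed serial numbers. After them we append infinitely many dummy sellers with infinite costs. Unit $h$ of seller $j$ has the \emph{key} $(c_{j,h},j,h)$. Keys are compared lexicographically, and ``cheaper'' always refers to keys. Sellers are compared by their first units. The $r$-th cheapest seller has \emph{rank} $r$, and his first unit is denoted by $a_r$. The $q$-th cheapest unit has \emph{position} $q$ and is denoted by $u_q$. Thus $u_r\le a_r\le u_{M(r-1)+1}$. We put $a_0=u_0=-\infty$. A superscript $-j$ marks an object that does not depend on the report of $j$. In particular, $a^{-j}_r$ and $u^{-j}_q$ refer to the market without $j$.

\paragraph{The buyers' problem.}
A \emph{curve} is a non-decreasing sequence $g(1),g(2),\dots$ in $\mathbb R\cup\{\infty\}$. We write $g[q]=\sum_{r\le q}g(r)$. Given a curve $g_x$ for each good $x$, the \emph{buyers' problem} is to choose bundles $X_i$ that maximize
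\[
\sum_i v_i(X_i)-\sum_x g_x[Q_x],\qquad\text{where } Q=\sum_i X_i .
\]
Ties are broken lexicographically, using fixed orders of the buyers and of the bundles. The \emph{true curve} $c_x(q)$ is the cost of the unit $u_q$ of good $x$. The \emph{optimal trade} is the solution for the true curves, and $\OPT$ is its value.

\section{Mechanism Details}
Put $\theta=384M$ and $\kappa=2\theta$. Let $n$ be a perfect square, sufficiently large in terms of $G$ and $M$. \emph{All constants in $O(\cdot)$ depend only on $G$ and $M$, and not on $n$.} Put
\[
\mu=n^{3/2},\qquad L_0=\kappa^2n^4,\qquad D=8ML_0 .
\]
The \emph{scales} are the numbers $L=4^sL_0$, for $s\ge0$. A scale is \emph{narrow} if $s$ is even and \emph{wide} otherwise. Its width $w_L$ is $n$ if it is narrow and $\kappa n$ if it is wide. Further,
\[
t_L=192ML,\qquad
\lambda_L=\begin{cases}0&s=0\\ L&s\ge1,\end{cases}\qquad
\ell_L=\begin{cases}0&s\le1\\ L/8&s\ge2.\end{cases}
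\]
The \emph{pool} of $L$ consists of the $t_L$ cheapest sellers. The \emph{core} of $L$ consists of the sellers with ranks in $(\lambda_L,2L]$.

Except for the auction in Step 2, everything is done for each good separately, and we omit the index of the good.

\paragraph{Step 1: Elections.}
Fix a scale $L$ and write $w=w_L$. Given a set $T$ of $t_L$ sellers, list it by serial number and cut the list into $w$ equal consecutive \emph{blocks}, numbered $1,\dots,w$. Split each block into $w$ \emph{groups}, according to the place in the list modulo $w$. Each group has $m=t_L/w^2$ members, who occupy \emph{seats} $1,\dots,m$ in the order of their serial numbers.

Suppose some sellers are \emph{marked}. A group with $z\ge m/\theta$ marked members \emph{elects} its $r$-th marked member, where $r\in\{1,\dots,z\}$ is congruent modulo $z$ to the sum of the marked seats. Other groups elect nobody.

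\begin{example}
Let $m=6$ and let seats $2,3,6$ be marked. As $11\equiv2\pmod3$, seat $3$ is elected. Of the unmarked members, only the one in seat $4$ would be elected if he were marked as well.
\end{example}

For each seller $j$ we hold the following election. The set $T$ consists of $j$ and the $t_L-1$ cheapest other sellers. We mark $j$ and the sellers whose rank in the market without $j$ lies in $(\lambda_L-3,\,2L+3]$. If $j$ is elected, and his block is number $\beta$, then he holds the \emph{ticket} $(j,L,\beta)$. His tickets do not depend on his report.

Let $R$ be the set of tickets $(j,L,\beta)$ such that $j$ is in the pool of $L$. Let $R^{-i}$ be the set of tickets of sellers other than $i$ that belong to $R$ for \emph{at least one} report of $i$.

\paragraph{Step 2: The buyers' auction.}
For a key $p$, let $\nu(p)$ be the number of sellers whose first unit is at most $p$. Seller $j$ is \emph{hidden at $p$} if there is a ticket $(j,L,\beta)\in R$ such that
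\[
\operatorname{rank}(j)>\lambda_L-3\qquad\text{and}\qquad \nu(p)<t_L+\beta .
\]
Let $S(p)$ count the units that are at most $p$ and whose owners are not hidden at $p$. This function is non-decreasing. Let $\tilde u_q$ be the least $p$ with $S(p)\ge q$, and let $g(q)$ be the cost of $\tilde u_{q+D}$.

Solve the buyers' problem for these curves, and give the buyers the resulting bundles. Charge VCG payments: buyer $i$ pays the optimal value of the problem without him, minus the value of the chosen solution excluding the term $v_i(X_i)$. Let $Q$ be the quantity sold of the good under consideration, and put $y=Q+D$.

For each seller $j$, define $S^{-j}$ and $g^{-j}$ in the same way, using the market without $j$ and the ticket set $R^{-j}$. Let $Q^{-j}$ be the quantity that would be sold if this good's curve were replaced by $g^{-j}$. Put $y^{-j}=Q^{-j}+D$.

\paragraph{Step 3: Offers to the sellers.}
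A ticket $(j,L,\beta)$ is \emph{active at} a number $y'$ if
\[
4ML+\beta n^2\le y'\le 64ML-\beta n^2 .
\]
Seller $j$ is \emph{standby} if he holds a ticket that is active at $y^{-j}$, and \emph{ordinary} otherwise. The scale of that ticket is \emph{his scale}. If there are two such tickets, their scales are consecutive, and we take the narrow one.

An \emph{offer} for a unit is a key, whose cost component is the price. The unit is sold if and only if it is cheaper than the offer.

(a) A standby seller $j$ with scale $L$ is offered $u^{-j}_{\ell_L}$ for each \emph{later} (non-first) unit. For his first unit he gets either the \emph{low offer} $a^{-j}_{\lambda_L}$ or the \emph{high offer} $a^{-j}_{2L}$, as decided in Step 4.

(b) For an ordinary seller $j$ we forecast the standby sellers and their sales. Let $F^{-j}$ be the set of sellers with a ticket in $R^{-j}$ that is active at some number within $n^2/2$ of $y^{-j}$. Give each of them the scale of that ticket, again preferring the narrow one. Let $b^{-j}$ count the following units of the members of $F^{-j}$, where $L$ is the scale given to the owner, and ranks and positions are in the market without $j$:
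\begin{itemize}
\item first units whose owner has rank at most $\lambda_L-3$;
\item later units whose position is at most $\ell_L$.
\end{itemize}
For all his units, $j$ is offered the $(Q^{-j}-b^{-j}-\mu)$-th cheapest unit among those of the sellers outside $F^{-j}\cup\{j\}$. If this index is not positive, the offer is $-\infty$.

\paragraph{Step 4: Calls.}
The \emph{default sales} are the sales that occur if all standby sellers get the low offer. The \emph{shortfall} is $Q$ minus the number of these sales. An \emph{absorber} is a standby seller who lies in the core of his scale. An absorber sells nothing under the low offer and exactly one unit under the high offer. Any other standby seller sells the same units under both offers.

We \emph{call} as many absorbers as the shortfall, in the order of their serial numbers. The called absorbers get the high offer, and the other absorbers get the low offer. A standby seller who is not an absorber gets the high offer if and only if he would be called under some report that makes him an absorber. This last rule affects only payments, so it is not circular.

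\section{Strategic Properties of DEDA}
We show that one report has little influence, deduce material balance, and then show that an absorber has no influence on the calls.

\subsection{The influence of one report}
Call $j$ a \emph{nominee} for a set $Z$ if he is elected when the marked set is $Z\cup\{j\}$.

\begin{lemma}\label{lem:hat}
(a) For every $Z$, each group has at most $\theta+1$ nominees.

(b) If $T'$ is obtained from $T$ by replacing one seller, then all but $3w$ of the groups of $T'$ are groups of $T$ with the same block number.
\end{lemma}
\begin{proof}
(a) At most one member of $Z$ is a nominee. Suppose $Z$ marks $z$ seats of the group, with sum $\sigma$. Let $j$ be the $h$-th unmarked member, and suppose that marking him makes him the $r$-th marked member. His seat is then $h+r-1$. So he is a nominee if and only if $z+1\ge m/\theta$ and $\sigma+h\equiv1\pmod{z+1}$. This holds for at most $\theta$ values of $h$.

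(b) The sellers between the removed seller and the added one move by one place, and the others stay. The two blocks at the ends of this stretch contain at most $2w$ groups. A block strictly inside it loses a seller at one end and gains a seller at the other. The old places of these two differ by the block length, which is a multiple of $w$. So only one group of that block changes.
\end{proof}

\begin{lemma}\label{lem:tickets}
Fix a scale $L$, and count only tickets of this scale.

(a) $R$ has $O(n)$ tickets with each block number, and at most $(\theta+1)w_L^2+O(1)$ in total. At least $w_L^2/\theta-O(1)$ of them are held by members of the core.

(b) For every seller $i$, the set $R^{-i}$ contains all tickets of $R$ not held by $i$, and $O(n)$ others.
\end{lemma}
\begin{proof}
Let $Z$ be the core and fix a seller $i$. Let $Y$ consist of $i$ and the sellers whose rank is within $6$ of $\lambda_L$ or $2L$. Now let the report of $i$ vary. The pool takes at most two values, one with $i$ and one without him, and they differ by one replacement. For each $j$ in the pool, the set $T$ in his election is the pool. The marks in his election agree with $Z$ outside $Y\cup\{j\}$, because changing $i$ and deleting $j$ moves other ranks by at most $2$.

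Hence, in a group disjoint from $Y$, the ticket holders are exactly the nominees for $Z$. In any group, at most $2^{|Y|}(\theta+1)=O(1)$ members ever hold a ticket. The upper bounds in (a) follow, and so does (b), by Lemma~\ref{lem:hat}(b).

Finally, $|Z|\ge L=2t_L/\theta$. The groups with fewer than $m/\theta$ members of $Z$ contain at most $t_L/\theta$ members of $Z$ in total. So at least $t_L/(\theta m)=w_L^2/\theta$ groups elect a member of $Z$. All but $O(1)$ of these groups are disjoint from $Y$.
\end{proof}

\begin{lemma}\label{lem:supply}
For every key $p$, at most $O(n^2)$ of the units up to $p$ have an owner who is hidden at $p$. Moreover, $|S(p)-S^{-j}(p)|=O(n)$ for every seller $j$.
\end{lemma}
\begin{proof}
The owner of such a unit has rank at most $\nu(p)$. So the ticket hiding him satisfies $\lambda_L-3<\nu(p)<2t_L$. Only $O(1)$ scales satisfy this, and each has $O(n^2)$ tickets.

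Deleting $j$ changes $\nu(p)$ and the ranks by at most $1$, so again only $O(1)$ scales matter. Suppose a seller is hidden in just one of the two computations. Then his ticket is in $R^{-j}\setminus R$, or his rank is within $1$ of $\lambda_L-3$, or $t_L+\beta$ is within $1$ of $\nu(p)$. By Lemma~\ref{lem:tickets} there are $O(n)$ such sellers.
\end{proof}

The next lemma is the only property of the buyers that we need. Put $\Delta=(2GM+1)^G$.

\begin{lemma}\label{lem:sens}
Let $X,X'$ solve the buyers' problem for the curves $(g_x)$ and $(g'_x)$, with totals $Q,Q'$.

(a) If $g_x(q)\le g'_x(q+\delta)$ and $g'_x(q)\le g_x(q+\delta)$ for all $x$ and $q$, then $\|Q-Q'\|_1\le G\Delta(\delta+\Delta)$.

(b) If the curves differ only for one good $x$, and $g_x(q)=g'_x(q)$ whenever $|q-Q_x|\le\Delta$, then $X=X'$.
\end{lemma}
\begin{proof}
Take the non-zero vectors $X'_i-X_i$. For each good $x$, add $|Q'_x-Q_x|$ copies of the $x$-th unit vector, with the sign of $Q_x-Q'_x$. These integer vectors sum to zero and have maximum-norm at most $M$. The Steinitz lemma \citep{GS80} says that vectors in $\mathbb R^G$ of norm at most $M$ and sum zero can be ordered so that all partial sums have norm at most $GM$. Here the partial sums then take at most $\Delta$ values, so some non-empty subfamily of at most $\Delta$ vectors sums to zero. Repeating this, we split the family into zero-sum \emph{parts} of size at most $\Delta$.

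Each part contains a non-empty set $I$ of buyers. Put $e=\sum_{i\in I}(X'_i-X_i)$. Then $\|e\|_1\le\Delta$, and each $e_x$ lies between $0$ and $Q'_x-Q_x$. We claim that no part satisfies, for all $x$,
\begin{equation}\label{eq:swap}
g_x[Q_x+e_x]+g'_x[Q'_x-e_x]\le g_x[Q_x]+g'_x[Q'_x].
\end{equation}
Otherwise, swap the bundles of $I$ between $X$ and $X'$. The sum of the two objective values does not decrease, so both new solutions are optimal. By considering the first buyer in $I$, one of them is lexicographically earlier than the solution it came from. This is a contradiction.

(a) Inequality \eqref{eq:swap} is trivial if $e_x=0$. It also holds if $|Q'_x-Q_x|\ge\delta+\Delta$. Indeed, by symmetry let $e_x>0$. For $1\le r\le e_x$ we have
\[
g_x(Q_x+r)\le g'_x(Q_x+r+\delta)\le g'_x(Q'_x-e_x+r).
\]
So every part contains a unit vector of a good with $|Q'_x-Q_x|<\delta+\Delta$. There are thus at most $G(\delta+\Delta)$ parts, and each contributes at most $\Delta$.

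(b) For every good, the terms of $g_x$ added or removed in \eqref{eq:swap} have indices within $\Delta$ of $Q_x$, so they equal the terms of $g'_x$. Then \eqref{eq:swap} follows from the convexity of $g'_x[\cdot]$. Hence there are no parts.
\end{proof}

Lemma~\ref{lem:supply} gives
\begin{equation}\label{eq:curves}
u_q\le\tilde u_q\le u_{q+O(n^2)} .
\end{equation}
It also shows that $g$ and $g^{-j}$ satisfy the condition of Lemma~\ref{lem:sens}(a) with $\delta=O(n)$. Therefore
\begin{equation}\label{eq:forecast}
|y^{-j}-y|=|Q^{-j}-Q|=O(n)\qquad\text{for every seller } j .
\end{equation}

\subsection{Material balance}
Say that a scale $L$ is \emph{in play} if $4ML<y<64ML$. Either one scale or two consecutive scales are in play. By \eqref{eq:forecast}, a ticket that is active within $n^2/2$ of some $y^{-j}$ has a scale in play. So only these scales occur in Step 3.

\begin{lemma}\label{lem:balance}
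(a) The shortfall is at least $0$ and at most the number of absorbers. Hence exactly $Q$ units are bought from the sellers.

(b) Every offer is at most $u_{y-M}$.

(c) If $y\ge256ML_0$, then the units bought include the $\lfloor y/(512M)\rfloor$ cheapest units, and all but $O(n^2)$ of the $Q$ cheapest units.
\end{lemma}
\begin{proof}
Call a seller \emph{relevant} if his rank is at most $2y$, and a unit relevant if its position is at most $2y$. The owner of a relevant unit is relevant. For a scale in play we have $t_L>3y$, so the relevant sellers lie in its pool. By Lemma~\ref{lem:tickets}, only $O(n^2)$ of them are standby.

\emph{The forecasts.} Fix an ordinary seller $j$. Say that a relevant seller $i\ne j$ is \emph{misjudged} if $F^{-j}$ is wrong about whether he is standby, or about his scale. Such a seller has a ticket, of a scale in play, that either lies in $R^{-j}\setminus R$, or lies in $R$ and is active on only a part of $[y-n^2,y+n^2]$. The second case involves $O(1)$ block numbers. So $O(n)$ sellers are misjudged.

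Let $b$ be the number of default sales by standby sellers. Only relevant sellers contribute to $b$ or to $b^{-j}$, so $b=O(n^2)$. Consider a correctly judged standby seller with scale $L$. His first unit is counted alike in $b$ and in $b^{-j}$, unless his rank is within $3$ of $\lambda_L$. His later units are counted alike, except for those with positions in $(\ell_L,\ell_L+M]$. Hence $|b^{-j}-b|=O(n)$.

We also have $b\le Q$. Indeed, if only $L_0$ is in play then $b=0$. Otherwise $y>16ML_0$, and so $Q>D>b$.

\emph{The ordinary sales.} Put $r=Q-b-\mu$. The index that defines the offer to $j$ is $r\pm O(n)$. The list from which the offer is taken omits $O(n^2)$ relevant units. So if the index is positive, the offer is a unit of position at most $Q+O(n^2)$, which is relevant. On the relevant units, this list differs from the list of all ordinary sellers' units in $O(n)$ entries.

Consequently there is a $K=O(n)$, the same for all $j$, such that the number of ordinary sellers' units cheaper than the offer lies between $r-K$ and $\max(r+K,0)$. The ordinary sellers therefore sell the $r-K$ cheapest of their units, and none beyond the $\max(r+K,0)$ cheapest. The shortfall thus lies between $\min(\mu-K,\,Q-b)\ge0$ and $\mu+K\le2\mu$.

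\emph{The absorbers.} Since $y\ge8ML_0$, some scale $L$ satisfies $8ML\le y<32ML$. As $w_Ln^2\le L_0$, all tickets of this scale are active at every $y^{-j}$. By Lemma~\ref{lem:tickets}(a), at least $w_L^2/\theta-O(1)$ members of its core are standby. If $L$ is narrow, they all have scale $L$, so there are at least $n^2/\theta-O(1)$ absorbers. If $L$ is wide, we lose only holders of tickets of the narrow scale in play, if there is one. This leaves at least
\[
\kappa^2n^2/\theta-(\theta+1)n^2-O(1)\ge n^2
\]
absorbers. In both cases there are more than $2\mu$, which proves (a).

For (b), an ordinary seller's offer has position at most $Q+O(n^2)\le y-M$. A standby seller's offers are at most $a_{2L+1}\le u_{2ML+1}$, and $y>4ML$.

For (c), every scale in play has $L>4L_0$, so $\ell_L=L/8>y/(512M)$. A standby seller sells each of his units of position at most $\ell_L$. The ordinary sellers sell the $r-K\ge y/(512M)$ cheapest of their units. This gives the first claim. Among the $Q$ cheapest units, $O(n^2)$ belong to standby sellers, and at most $Q-(r-K)=O(n^2)$ others are unsold.
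\end{proof}

\subsection{An absorber cannot affect the calls}
\begin{lemma}\label{lem:invisible}
Let $j$ be an absorber with scale $L$. Suppose he changes his report and remains in the core of $L$. Then the set of absorbers and the shortfall do not change.
\end{lemma}
\begin{proof}
\emph{The tickets do not change.} The change only permutes the sellers with ranks in $(\lambda_L,2L]$. Suppose that, both before and after it, we alter the report of at most one other seller in the same way, and delete at most one seller. The permuted ranks then lie in $(\lambda_L-2,\,2L+1]$. So the set of the $r$ cheapest sellers is unaffected whenever $r\le\lambda_L-2$ or $r\ge2L+1$.

For every scale $L'$, the numbers $\lambda_{L'}-3$, $2L'+3$, $t_{L'}-1$ and $t_{L'}$ are of this kind. For the last two, recall that $M$ is a power of $4$, so $t_{L'}$ is three times a scale. It follows that all tickets, the set $R$ and all sets $R^{-i}$ are unchanged. So is every comparison of a rank with $\lambda_{L'}-3$, in the full market or in a market without one seller.

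\emph{The quantities do not change.} The keys $a_{2L+1}$ and $a_{t_L}$ are unchanged. Let $p$ lie between them. Then $\nu(p)$ is unchanged and is at most $t_L$. The ticket of $j$ lies in $R$ and in every $R^{-i}$ with $i\ne j$, so $j$ is hidden at $p$ in all these computations. Thus $S(p)$ and $S^{-i}(p)$ are unchanged.

These functions are at most $M(2L+1)$ at $a_{2L+1}$, and at least $t_L-O(n^2)$ at $a_{t_L}$. So $g(q)$ and $g^{-i}(q)$ are unchanged whenever
\[
M(2L+1)<q+D\le192ML-O(n^2).
\]
Since $L$ is in play, \eqref{eq:forecast} shows that this range includes every $q\ge1$ within $\Delta$ of $Q$ or of $Q^{-i}$. By Lemma~\ref{lem:sens}(b), $Q$ and all $Q^{-i}$ are unchanged. Of course $Q^{-j}$ is unchanged too. Hence the standby sellers, their scales and all sets $F^{-i}$ are unchanged. Each core is unchanged as a set, and so the absorbers are the same.

\emph{The default sales do not change.} Let $L'$ be in play. The set of the $\lambda_{L'}$ cheapest sellers is unchanged, and it determines which standby sellers of scale $L'$ sell their first unit by default. If $\ell_{L'}>0$, then $\lambda_L\ge L'/4>\ell_{L'}+M$. The $\lambda_L$ cheapest units do not belong to $j$, before or after the change. So the $\ell_{L'}$ cheapest units in the market without any one seller are unchanged. It follows that the default sales of the standby sellers, and all numbers $b^{-i}$, are unchanged.

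Finally, the ticket of $j$ is active at $y^{-j}$, so \eqref{eq:forecast} gives $j\in F^{-i}$ for every ordinary $i$. The offer to $i$ is therefore taken from a list that excludes the units of $j$, and it is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strategic}}
The mechanism uses neither coins nor a prior. Material balance is Lemma~\ref{lem:balance}(a). Let $p_x$ be the cost of the unit $u_{y-M}$ of good $x$. If $Q_x\ge1$, then $g_x(Q_x)$ is finite, and so is $p_x$ by \eqref{eq:curves}. By Lemma~\ref{lem:balance}(b), all purchases are made at finite prices, and dummies never sell.

\emph{Buyers.} The curves do not depend on the buyers' reports. So the buyers face a VCG mechanism with fixed production costs, which is truthful. It is IR because a buyer can always be given the empty bundle.

\emph{Sellers.} Whether $j$ is standby, his scale, and the offers defined in Step 3 do not depend on his report. By Lemma~\ref{lem:invisible}, a standby seller is called either under all reports that make him an absorber or under none. So the choice between the high and the low offer does not depend on his report either.

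His prices are non-increasing from unit to unit, since $u^{-j}_{\ell_L}\le a^{-j}_{\lambda_L}\le a^{-j}_{2L}$, and his marginal costs are non-decreasing. A truthful report thus sells an initial run of his units. It includes every unit whose price exceeds its cost, and none whose cost exceeds its price. This is the best that he can do at these prices, and it gives him non-negative utility.

\emph{Budget.} One solution without buyer $i$ is to keep the bundles of the others. Therefore $i$ pays at least
\begin{equation}\label{eq:pay}
\sum_x\big(g_x[Q_x]-g_x[Q_x-X_{i,x}]\big)\ \ge\ \sum_{x:\,X_{i,x}>0}p_xX_{i,x},
\end{equation}
where we used \eqref{eq:curves} and $X_{i,x}\le M$. By Lemma~\ref{lem:balance}(b), a seller receives at most $p_x$ per unit of $x$. So there is no deficit. \qed

\section{Competitive-Ratio Analysis}
We now prove Theorem~\ref{thm:competitive}. Let $X^*$ be the optimal trade and let $k_x$ be its volume of good $x$. Call $x$ \emph{traded} if $k_x>0$. Let $X$ be the allocation of DEDA, with totals $Q_x$, and write $V(X)=\sum_iv_i(X_i)$.

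By \eqref{eq:curves}, $c_x(q)\le g_x(q)\le c_x(q+2D)$. Lemma~\ref{lem:sens}(a) then gives
\[
|Q_x-k_x|\le E:=G\Delta(2D+\Delta)\qquad\text{for all }x .
\]
By IR and BB, the GFT of DEDA is non-negative. So we may assume $k\ge2ME+512ML_0$, by taking $C$ at least this large. Every traded good then has $Q_x\ge k/2\ge256ML_0$.

\subsection{Optimal trade}
We first shrink the optimal trade until it fits within the quantities of DEDA. For a traded good let $\bar c_x=c_x[k_x]/k_x$, so that $c_x[q]\le\bar c_xq$ for all $q\le k_x$. Give buyer $i$ the weight
\[
\omega_i=v_i(X^*_i)-\sum_{x\text{ traded}}\bar c_xX^*_{i,x}.
\]
The weights sum to $\OPT$. They are non-negative, because otherwise dropping a buyer would improve $X^*$.

Each traded good goes to at least $k/M$ buyers. For each such good, drop the $E$ lightest of these buyers; they weigh at most $(EM/k)\OPT$. The remaining allocation $X^\circ$ has totals $Q^\circ_x\le Q_x$ for all $x$, and
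\begin{equation}\label{eq:shrink}
V(X^\circ)-\sum_xc_x[Q^\circ_x]\ \ge\ \Big(1-\frac{GEM}{k}\Big)\OPT .
\end{equation}

\subsection{The buyers' side}
Let $A_x$ be the total cost of the units of $x$ that DEDA buys. These $Q_x$ units have positions at most $Q_x+D$, by Lemma~\ref{lem:balance}(b). So the $q$-th cheapest of them has position at most $q+D$, and therefore $A_x\le g_x[Q_x]$. Since $X$ is optimal for the curves $g_x$,
\[
\mathrm{GFT}=V(X)-\sum_xA_x\ \ge\ V(X^\circ)+\sum_x\big(g_x[Q_x]-g_x[Q^\circ_x]-A_x\big).
\]
If $x$ is not traded, then $Q^\circ_x=0$ and its term is non-negative. If $x$ is traded, then $g_x[Q_x]-g_x[Q^\circ_x]\ge c_x[Q_x]-c_x[Q^\circ_x]$. Together with \eqref{eq:shrink}, this gives
\begin{equation}\label{eq:gft}
\mathrm{GFT}\ \ge\ \Big(1-\frac{GEM}{k}\Big)\OPT-\sum_{x\text{ traded}}\big(A_x-c_x[Q_x]\big).
\end{equation}

\subsection{The sellers' side}
The last sum is the loss from not buying the cheapest units. For a traded good put $q_x=\lfloor(Q_x+D)/(512M)\rfloor$, so that $k/(2048M)\le q_x\le Q_x$. By Lemma~\ref{lem:balance}(b,c), DEDA skips $O(n^2)$ of the $Q_x$ cheapest units. Each skipped unit costs at least $c_x(q_x)$, and it is replaced by a unit that costs at most $p_x$. Hence
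\[
A_x-c_x[Q_x]\le O(n^2)\cdot\big(p_x-c_x(q_x)\big).
\]
By \eqref{eq:pay} and IR, $V(X)\ge\sum_{x:Q_x>0}p_xQ_x$. Also $p_x\ge c_x(q)$ for all $q\le Q_x$. Therefore
\[
\sum_{x\text{ traded}}q_x\big(p_x-c_x(q_x)\big)\le\sum_x\sum_{q\le Q_x}\big(p_x-c_x(q)\big)\le V(X)-\sum_xc_x[Q_x]\le\OPT .
\]
So the last sum in \eqref{eq:gft} is $O(n^2/k)\cdot\OPT$, and the ratio is at least $1-C/k$.

Every hidden constant above is polynomial in $G$, $M$ and $\Delta$. The conditions on $n$ are finitely many inequalities such as $O(n)<n^{3/2}$ and $O(n^2)<n^4$. So $n$ and $C$ can be taken polynomial in these parameters too, which gives $C=(2GM)^{O(G)}$. \qed

\section{Impossibility Results}\label{sec:limits}
In this section mechanisms may be randomized, and truthfulness, IR and BB need hold only in expectation.

\paragraph{The rate.}
A standard argument shows that the order $1/k$ is necessary. Take $k$ single-unit buyers with value $1$ and $k$ single-unit sellers with cost $0$. By BB, some trader has utility at most $1/2$. Say he is a buyer; the other case is symmetric. Lower his value to $1/4$, and suppose that he now trades with probability $\xi$. With value $1$ he could gain at least $3\xi/4$ by making this report, so $\xi\le2/3$. The new market loses at least $1/12$ out of an optimum of at most $k$. The ratio is thus at most $1-1/(12k)$.

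\paragraph{Proof of Theorem~\ref{thm:negative}.}
Write $k=2m+1$, and fix an integer $N$ and a small $\eta>0$. There are $m$ \emph{lot buyers}, who value one unit at $0$ and two units at $2+\eta$. There are $m$ \emph{lot sellers}, whose total cost is $2$ for selling either one or two units. One \emph{small buyer} has value $b$ for any positive quantity, and one \emph{small seller} owns a single unit of cost $s$. Here $s<b$ lie on the grid of step $1/N$ in $[1/2,3/2]$.

The GFT of a balanced trade is the sum of the traders' gains at price $1$. At this price, a lot trader who trades one unit loses $1$, and a small trader gains at most $1/2$. If exactly one small trader trades an odd quantity, then some lot trader does too. So the GFT is at most $m\eta+b-s$ if both small traders trade exactly one unit, and at most $m\eta$ otherwise. The optimum is $m\eta+b-s$, and it has $k$ units.

Suppose a mechanism has ratio $\rho$ on these markets. Let $\xi(s,b)$ be the probability that both small traders trade exactly one unit. Let $f(d)$ be the minimum of $\xi$ over the pairs with $b-s=d/N$. Then $f(1)\ge\rho-Nm\eta$.

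By truthfulness between adjacent grid points, and by IR, the small buyer's utility at $(s,b)$ is at least $\frac1N\sum_{s<b'<b}\xi(s,b')$. Likewise, the small seller's utility is at least $\frac1N\sum_{s<s'<b}\xi(s',b)$. By BB and IR, these two utilities add up to at most the GFT. Hence
\[
d\,f(d)+Nm\eta\ \ge\ 2\sum_{e<d}f(e)\qquad(2\le d\le N).
\]
So the partial sums $\Sigma_d=\sum_{e\le d}f(e)$ satisfy $\Sigma_d\ge(1+2/d)\Sigma_{d-1}-Nm\eta$. Since $\Sigma_N\le N$, letting $\eta\to0$ gives $\rho(N+1)(N+2)/6\le N$. As $N$ is arbitrary, $\rho=0$. \qed

\section{Future Work}
We do not know how to handle sellers of several goods. Such a seller could be an absorber for one good while influencing its shortfall through another, so Lemma~\ref{lem:invisible} would fail. It is also open whether a deterministic mechanism can be asymptotically optimal while being strongly budget-balanced, or while treating the traders anonymously. Finally, we made no attempt to optimize $C$. It would be interesting to know whether it can be made polynomial in $G$, and whether a deterministic mechanism for one good can lose only $O(M/k)$.

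\end{document}
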